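\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\title{On the transportation distance from concentration of measure\\
  to the Poincar\'e inequality, with applications to mixtures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{xpl}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\dR}{\mathbb{R}}
\newcommand{\dP}{\mathbb{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\Ent}{\mathbf{Ent}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\CP}{C_{\mathrm{PI}}}
\newcommand{\CG}{C_{\mathrm{GI}}}
\newcommand{\HS}[1]{\left\|#1\right\|_{\mathrm{HS}}}
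\newcommand{\LIP}[1]{\|#1\|_{\mathrm{Lip}}}
\newcommand{\dist}{\mathrm{dist}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\maketitle

\begin{abstract}
  A Poincar\'e inequality implies concentration of Lipschitz functions. The
  converse fails for very simple mixtures, but in the familiar examples it is
  restored by moving the mass over a bounded distance. We determine when such a
  repair is possible. For every law $\mu$ on $\dR^d$ with a finite second
  moment, the infimum of $W_2(\mu,\eta)+\sqrt{\CP(\eta)}$ over all laws $\eta$
  equals, within a factor $15$, the largest standard deviation under $\mu$ of a
  vector-valued map whose differential has Hilbert--Schmidt norm at most one.
  No curvature, regularity or connectedness is assumed. We then show that real
  Lipschitz functions are not enough. There are finite mixtures of
  $1$-Lipschitz images of Gaussian laws which have sub-Gaussian concentration
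  with a universal constant, and whose distance to every law with a bounded
  Poincar\'e constant tends to infinity. Thus concentration of measure need not
  come from a Poincar\'e or logarithmic Sobolev inequality, even approximately.
  The loss incurred by using only real functions is at most of order $d^{1/4}$
  in dimension $d$, and $\sqrt{\log k}$ for mixtures of $k$ laws with bounded
  Poincar\'e constants. It disappears when the $d$-th tensor power of $\mu$ is
  concentrated.
\end{abstract}

{\footnotesize
\noindent\textbf{Keywords.} Concentration of measure; Poincar\'e inequality;
logarithmic Sobolev inequality; mixtures of distributions; Wasserstein
distance; convex duality; tensorization.

\medskip

\noindent\textbf{AMS-MSC.} 60E15; 49Q22; 46E35; 28A35.
}

{\footnotesize\tableofcontents}

\section{Introduction}

Given a law $\nu$ on a measurable space $\Theta$ and a measurable family
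$(\mu_\theta)_{\theta\in\Theta}$ of laws on $\dR^d$, the \emph{mixture} with
mixing law $\nu$ and components $\mu_\theta$ is
$$
\cM(\nu,(\mu_\theta)_{\theta\in\Theta})=\int_\Theta\!\mu_\theta\,\nu(d\theta).
$$
Mixtures give the simplest examples in which concentration of measure and
Sobolev type inequalities behave differently. Two components with disjoint
supports can be close in transportation distance. Their mixture is then well
concentrated, and yet it has no spectral gap. This contrast is the theme of
Chafa\"\i\ and Malrieu \cite{CM}. In the present article we ask how deep it
goes.

Let $\cP_2(\dR^d)$ be the set of laws on $\dR^d$ with a finite second moment,
and let $W_1$ and $W_2$ be the usual Wasserstein distances \cite{Vil}. We
measure the \emph{concentration} of $\mu\in\cP_2(\dR^d)$ by
$$
s(\mu)=\sup_{\LIP{f}\leq1}\sqrt{\Var_\mu(f)}
\qquad\text{and}\qquad
\alpha_\mu(\lambda)=\sup_{\LIP{f}\leq1}
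\log\bE_\mu\big(e^{\lambda(f-\bE_\mu f)}\big).
$$
The number $s(\mu)^2$ is the spread constant of \cite{ABS}. Sub-Gaussian
concentration is the stronger property $\alpha_\mu(\lambda)\leq C\lambda^2$,
which gives $s(\mu)^2\leq2C$. The \emph{Poincar\'e} and \emph{logarithmic
  Sobolev} constants $\CP(\mu)$ and $\CG(\mu)$ are the best constants, in
$[0,\infty]$, such that
$$
\Var_\mu(f)\leq\CP(\mu)\,\bE_\mu(|\nabla f|^2)
\qquad\text{and}\qquad
\Ent_\mu(f^2)\leq\CG(\mu)\,\bE_\mu(|\nabla f|^2)
$$
for all $f\in C^1_b$, the space of bounded functions with a bounded continuous
gradient. By truncation, the same inequalities then hold for all smooth
functions of finite energy. One has $s(\mu)^2\leq\CP(\mu)\leq\frac12\CG(\mu)$.
A Poincar\'e inequality gives exponential concentration \cite{GM}, and Herbst's
argument gives $\alpha_\mu(\lambda)\leq\frac14\CG(\mu)\lambda^2$, see
\cite{Led}.

These implications cannot be reversed. The standard obstructions are a gap in
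the support or a narrow neck, and they are fragile: one removes them by moving
some mass over a distance comparable to $s(\mu)$. Concentration hardly notices
such a change. It is therefore natural to introduce the \emph{distance to the
  Poincar\'e inequality}
\begin{equation}\label{eq:def-delta}
  \Delta(\mu)=\inf_{\eta\in\cP_2(\dR^d)}
  \Big\{W_2(\mu,\eta)+\sqrt{\CP(\eta)}\Big\}.
\end{equation}
One checks that $s(\mu)\leq\Delta(\mu)\leq\sqrt d\,s(\mu)$, the upper bound
being obtained with a Dirac mass $\eta$. Two questions arise.
\begin{itemize}
\item Is $\Delta(\mu)\leq Cs(\mu)$ with a universal constant? In other words,
  is every concentrated law a bounded perturbation of a law satisfying a
  Poincar\'e inequality?
\item If not, which concentration property does $\Delta(\mu)$ measure?
\end{itemize}
We answer both. For $F=(f_1,\ldots,f_m):\dR^d\to\dR^m$, write
$\Var_\mu(F)=\sum_a\Var_\mu(f_a)$ and $\HS{\nabla F}^2=\sum_a|\nabla f_a|^2$.
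Call $F$ \emph{admissible} if it is Lipschitz and $\HS{\nabla F}\leq1$ Lebesgue
almost everywhere, the integer $m$ being arbitrary. Set
\begin{equation}\label{eq:def-h}
  h(\mu)=\sup_{F\text{ admissible}}\sqrt{\Var_\mu(F)}.
\end{equation}
The restriction to $m=1$ gives back $s(\mu)$. We prove that
$$
h(\mu)\leq\Delta(\mu)\leq15\,h(\mu)
$$
for every $d$ and every $\mu\in\cP_2(\dR^d)$. We also prove that
$\Delta(\mu)$ can be arbitrarily large while
$\alpha_\mu(\lambda)\leq\frac52\lambda^2$. The laws which show this are finite
mixtures.

\textbf{Known converses.} Two kinds of hypothesis are known to turn
concentration into a functional inequality. The first is a lower bound on the
curvature. E.~Milman \cite{Mil09,Mil10} proved in particular that
$\CP(\mu)\leq Cs(\mu)^2$ when $\mu$ is log-concave, see also \cite{GRS11}. For
such laws even linear test functions suffice, by the recent solution of the
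Kannan--Lov\'asz--Simonovits conjecture, see \cite{BKL}. The stability of
concentration under Wasserstein perturbations is used in \cite{Mil12} to
transfer functional inequalities between laws with a curvature bound. The second
hypothesis is concentration of \emph{all} tensor powers of $\mu$. It is
equivalent to a Poincar\'e inequality by a theorem of Gozlan, Roberto and Samson
\cite{GRS15}, and its Gaussian form is equivalent to Talagrand's transportation
inequality \cite{Goz}. Our converse makes neither assumption. In exchange, its
conclusion concerns a nearby law, as it must.

The closest relatives of our duality come from spectral optimization. The
problem of the fastest mixing Markov chain on a graph \cite{BDX} is dual to the
maximization of the variance of a vector-valued map \cite{Roch,SBXD}. Nayatani
\cite{Nay} develops a Riemannian version in which one optimizes the metric for a
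fixed volume element. We borrow from these works the idea that the dual object
is a vector-valued map. In \eqref{eq:def-delta} the metric is fixed and the law
moves. The law then enters both sides of the Poincar\'e inequality, and the
problem is not convex. On graphs, passing from vector-valued to real test
functions is known to cost a logarithm \cite{OZ,KLT}. Olesker-Taylor and Zanetti
\cite{OZ} also allow the invariant law to move, in total variation. Lower bounds
on graphs do not transfer directly to \eqref{eq:def-delta}, since $\eta$ may use
the whole ambient space and not only prescribed edges.

\textbf{The case of mixtures.} In \cite{CM}, the concentration of a mixture is
bounded by that of its components and by their $W_1$-diameter. The functional
inequalities are treated there for two components on the line, through an
integral which measures their overlap, and multivariate or non-finite mixtures
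are left as an open problem. Later results include the two-component bounds of
\cite{MS,Sch}, the study of Gaussian convolutions in \cite{Zim,WW,BGMZ}, and the
dimension-free theorem of Chen, Chewi and Niles-Weed \cite{CCN} under a moment
bound on the $\chi^2$-divergences between components. As in the decomposition
theorems for Markov chains \cite{MR,JSTV}, some connection between the
components is required, and this is unavoidable for $\CP(\mu)$ itself. We shall
see that for $\Delta(\mu)$ the distances $W_1(\mu_\theta,\mu_{\theta'})$ are
enough.

\textbf{Outline of the article.} Section \ref{se:duality} proves the equivalence
of $\Delta$ and $h$. Section \ref{se:mixtures} applies it to mixtures. It gives
a bound for generic mixtures, a two-sided formula for two components, and a
comparison of $\Delta$ with $s$ up to a factor $\sqrt{\log k}$ for $k$
components. Section \ref{se:example} constructs the concentrated mixtures which
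are far from the Poincar\'e inequality. Section \ref{se:scalar} shows that
$\Delta(\mu)\leq Cd^{1/4}s(\mu)$ and $\Delta(\mu)\leq Cs(\mu^{\otimes d})$, and
deduces a version of the theorem of \cite{GRS15} for a single tensor power.
Apart from textbook facts on Gaussian laws, tensorization and bounded
differences, for which we refer to \cite{BLM,Led}, and on Wasserstein distances,
the proofs of the theorems are self-contained.

\textbf{Open problems.} We do not find the order of growth of the largest ratio
$\Delta/s$ in dimension $d$. We place it between $(\log d/\log\log d)^{1/4}$ and
$d^{1/4}$. For $k$ components with bounded Poincar\'e constants, the worst loss
lies between $(\log k)^{1/8}$ and $(\log k)^{1/2}$. Our nearby law is obtained
by compactness, and an explicit construction would be useful. Finally, we have
no dual description of the distance to the logarithmic Sobolev inequality.
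Remark \ref{rm:lsi} shows that the obvious guess is wrong.

\section{Distance to the Poincar\'e inequality for general laws}
\label{se:duality}

\begin{thm}[Duality]\label{th:duality}
  For every $d\geq1$ and every $\mu\in\cP_2(\dR^d)$,
  $$
  h(\mu)\leq\Delta(\mu)\leq15\,h(\mu).
  $$
  Moreover, if $\mu$ is not a Dirac mass, there is a law $\eta$ with a smooth
  positive density such that
  $$
  W_2(\mu,\eta)\leq8\,h(\mu)
  \qquad\text{and}\qquad
  \CP(\eta)\leq64\,h(\mu)^2.
  $$
\end{thm}

The choice of the Hilbert--Schmidt norm matters. For the standard Gaussian law
on $\dR^d$ one has $h=1$, whereas the operator norm in \eqref{eq:def-h} would
give $\sqrt d$.

We first record some elementary facts. An admissible map $F$ is $1$-Lipschitz.
Its convolution $F_t$ with $\cN(0,tI_d)$ is smooth and admissible, and
\begin{equation}\label{eq:mollify}
  |F_t-F|\leq\sqrt{td}.
\end{equation}
Applying the Poincar\'e inequality to the coordinates of $F_t$ and letting
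$t\to0$ gives
\begin{equation}\label{eq:h-PI}
  h(\eta)^2\leq\CP(\eta).
\end{equation}
If $(X,X')$ is a coupling of $\mu$ and $\mu'$, the standard deviations of $F(X)$
and $F(X')$ differ by at most $(\bE|X-X'|^2)^{1/2}$. Hence
\begin{equation}\label{eq:lip}
  |h(\mu)-h(\mu')|\leq W_2(\mu,\mu')
  \qquad\text{and}\qquad
  |s(\mu)-s(\mu')|\leq W_2(\mu,\mu').
\end{equation}
Finally, let $S$ be a closed set with $\mu(S)\geq\frac12$ and let
$D=\dist(\cdot,S)$. The Cauchy--Schwarz inequality gives
$(\bE_\mu D)^2\leq\frac12\bE_\mu(D^2)$, and so
\begin{equation}\label{eq:dist}
  \bE_\mu\big(\dist(\cdot,S)^2\big)\leq2\,s(\mu)^2.
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:duality}]
  The lower bound follows from \eqref{eq:h-PI} and \eqref{eq:lip}, since
  $h(\mu)\leq W_2(\mu,\eta)+\sqrt{\CP(\eta)}$ for every $\eta$.

  For the upper bound, assume first that $\mu$ is finitely supported and that
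  $h(\mu)\leq1$. Put $r=15/2$ and
  $$
  \cK=\{\eta:W_2(\mu,\eta)\leq r\}.
  $$
  This set is convex. It is also weakly compact, because it is tight and $W_2$
  is lower semicontinuous. Let $\cF$ be the set of $f\in C^1_b$ for which $0$ is
  a median \emph{under $\mu$}, that is, $\mu(f\geq0)\geq\frac12$ and
  $\mu(f\leq0)\geq\frac12$. For $f\in\cF$, the functional
  $$
  q_f(\eta)=\bE_\eta\big(f^2-r^2|\nabla f|^2\big)
  $$
  is affine and weakly continuous on $\cK$.

  Fix $f_1,\ldots,f_m\in\cF$. We claim that some $\eta\in\cK$ satisfies
  $q_{f_a}(\eta)\leq0$ for all $a$. Otherwise the compact convex set
  $\{(q_{f_a}(\eta))_{1\leq a\leq m}:\eta\in\cK\}$ is disjoint from the cone
  $(-\infty,0]^m$. Strict separation then provides $c_1,\ldots,c_m\geq0$ such
  that $\sum_ac_aq_{f_a}>0$ on $\cK$. This contradicts Lemma \ref{le:key} below,
  applied to the map $F=(\sqrt{c_a}f_a)_{1\leq a\leq m}$, whose coordinates
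  belong to $\cF$.

  By the finite intersection property, a single $\eta\in\cK$ satisfies
  \begin{equation}\label{eq:anchored}
    \bE_\eta(f^2)\leq r^2\,\bE_\eta(|\nabla f|^2)
    \qquad\text{for all }f\in\cF.
  \end{equation}
  Every function of $C^1_b$ differs from an element of $\cF$ by a constant, and
  $\Var_\eta(f)\leq\bE_\eta(f^2)$. Therefore $\CP(\eta)\leq r^2$.

  Now let $\mu\in\cP_2(\dR^d)$ and $\varepsilon>0$. Choose a finitely supported
  $\mu'$ with $W_2(\mu,\mu')\leq\varepsilon$. By \eqref{eq:lip},
  $h(\mu')\leq h(\mu)+\varepsilon$. After a dilation, the first part of the
  proof gives $\eta$ such that
  $$
  W_2(\mu,\eta)\leq\varepsilon+r(h(\mu)+\varepsilon)
  \qquad\text{and}\qquad
  \sqrt{\CP(\eta)}\leq r(h(\mu)+\varepsilon).
  $$
  Letting $\varepsilon\to0$ yields $\Delta(\mu)\leq15\,h(\mu)$. If $\mu$ is not
  a Dirac mass then $h(\mu)>0$. Convolving $\eta$ with $\cN(0,tI_d)$ moves it by
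  at most $\sqrt{td}$ and increases $\CP(\eta)$ by at most $t$. Small values of
  $\varepsilon$ and $t$ give the last assertion.
\end{proof}

The next lemma is the heart of the argument. It repairs the Poincar\'e
inequality for one vector-valued test function at a time. Either the derivative
of this function is large near a fair part of the support, and we send some mass
there, or a normalized version of the function contradicts the bound on $h$.

\begin{lem}[Repair for one test map]\label{le:key}
  Let $\mu$ be finitely supported with $h(\mu)\leq1$, and let $r$, $\cK$, $\cF$
  be as above. For every $F=(f_1,\ldots,f_m)$ with coordinates in $\cF$, there
  is $\eta\in\cK$ such that
  $$
  \bE_\eta(u)\leq0
  \qquad\text{where}\qquad
  u=|F|^2-r^2\HS{\nabla F}^2.
  $$
\end{lem}

\begin{proof}[Proof of Lemma \ref{le:key}]
  Let $X$ be the support of $\mu$ and let $M$ be a median of $|F|$ under $\mu$.
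  The set $S=\{x\in X:|F(x)|\leq M\}$ has measure at least $\frac12$. For
  $x\in X$, let $\pi(x)$ be a point of $S$ closest to $x$. By \eqref{eq:dist}
  and $s(\mu)\leq h(\mu)\leq1$,
  \begin{equation}\label{eq:proj}
    \sum_{x\in X}\mu(\{x\})\,|x-\pi(x)|^2\leq2,
    \qquad\text{while}\qquad u(\pi(x))\leq M^2.
  \end{equation}
  If $M=0$, the image of $\mu$ by $\pi$ is the required law. Otherwise we divide
  $F$ by $M$, and assume that $M=1$.

  Put $\tau=2/r^2$. Let $Z$ be the set of $x\in X$ for which there is a point
  $y(x)\in\dR^d$ with
  \begin{equation}\label{eq:good}
    u(y(x))\leq-\big(6+\tau|x-y(x)|^2\big).
  \end{equation}

  \emph{Step 1: $\mu(Z)\geq\frac16$.} Suppose that $\mu(Z)<\frac16$. Let
  $A=X\setminus Z$ and $D=\dist(\cdot,A)$. For any $y\in\dR^d$, the failure of
  \eqref{eq:good} at a point of $A$ closest to $y$ gives
  $u(y)\geq-6-\tau D(y)^2$. Thus, on the whole of $\dR^d$,
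  $$
  r^2\HS{\nabla F}^2\leq\phi^2
  \qquad\text{where}\qquad
  \phi=\sqrt{|F|^2+\tau D^2+6}.
  $$
  The map $V=(F,\sqrt\tau D,\sqrt6)$ is Lipschitz and $|V|=\phi\geq\sqrt6$. The
  map $H=F/\phi$ consists of the first $m$ coordinates of $V/|V|$. The
  differential of $v\mapsto v/|v|$ has operator norm $1/|v|$. Hence $H$ is
  Lipschitz and, almost everywhere,
  $$
  \HS{\nabla H}^2\leq\frac{\HS{\nabla F}^2+\tau}{\phi^2}
  \leq\frac1{r^2}+\frac\tau6=\frac4{3r^2}.
  $$
  Since $h(\mu)\leq1$, we get $\Var_\mu(H)\leq4/(3r^2)$.

  Each coordinate $g$ of $H$ has the same sign as the corresponding coordinate
  of $F$, so $0$ is a median of $g$ under $\mu$. It follows that
  $|\bE_\mu g|\leq\bE_\mu|g|\leq\bE_\mu|g-\bE_\mu g|\leq\sqrt{\Var_\mu(g)}$.
  Summing over the coordinates,
  $$
  \bE_\mu(|H|^2)\leq2\,\Var_\mu(H)\leq\frac8{3r^2}=\frac{32}{675}<\frac1{21}.
  $$
  On the other hand, the set $A\cap\{|F|\geq1\}$ has measure at least
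  $\frac12-\frac16=\frac13$. On this set $D=0$, so
  $|H|^2=|F|^2/(|F|^2+6)\geq\frac17$. This gives
  $\bE_\mu(|H|^2)\geq\frac1{21}$, a contradiction.

  \emph{Step 2: moving the mass.} For $x\in Z$ put
  $$
  p(x)=\frac1{\mu(Z)\,\big(6+\tau|x-y(x)|^2\big)},
  $$
  which is at most $1$ by Step 1. Put $p(x)=0$ and $y(x)=x$ for
  $x\in X\setminus Z$. Define
  $$
  \eta=\sum_{x\in X}\mu(\{x\})
  \Big(p(x)\,\delta_{y(x)}+(1-p(x))\,\delta_{\pi(x)}\Big).
  $$
  For $x\in Z$ we have $p(x)u(y(x))\leq-1/\mu(Z)$ and
  $p(x)|x-y(x)|^2\leq1/(\tau\mu(Z))$. Together with \eqref{eq:proj}, this gives
  $$
  \bE_\eta(u)\leq1-1=0
  \qquad\text{and}\qquad
  W_2(\mu,\eta)^2\leq2+\frac1\tau=2+\frac{r^2}2\leq r^2. \qedhere
  $$
\end{proof}

\begin{xpl}[Discrete cube]
  Let $\mu$ be uniform on $\{-1,1\}^d$. Every Dirac mass is at distance at least
  $\sqrt d$ from $\mu$, but $s(\mu)$, $h(\mu)$ and $\Delta(\mu)$ are all of
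  order $d^{1/4}$. Indeed, let $\eta_1$ be the mixture of the uniform laws on
  $\{-1,1\}$ and on $[-1,1]$ with weights $1-\varepsilon$ and $\varepsilon$.
  Then
  $$
  \Var_{\eta_1}(f)\leq\frac14\Big(\int_{-1}^1|f'|\Big)^2
  \leq\frac1\varepsilon\,\bE_{\eta_1}(f'^2).
  $$
  Hence $\eta=\eta_1^{\otimes d}$ satisfies $\CP(\eta)\leq1/\varepsilon$ and
  $W_2(\mu,\eta)^2\leq\varepsilon d$. The choice $\varepsilon=d^{-1/2}$ gives
  $\Delta(\mu)\leq2d^{1/4}$. Conversely, the squared distance from a vertex $x$
  to the set of vertices with a nonpositive sum is at least $2(\sum_ix_i)_+$.
  By \eqref{eq:dist} and Khintchine's inequality,
  $2s(\mu)^2\geq\bE_\mu|\sum_ix_i|\geq\sqrt{d/2}$.
\end{xpl}

\begin{rem}[The logarithmic Sobolev inequality]\label{rm:lsi}
  The proof rests on the fact that \eqref{eq:anchored} is linear in $\eta$, so
  that it survives mixing with arbitrarily small weights. The examples of
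  \cite{CM}, where $\CP$ stays bounded and $\CG$ blows up as a weight tends to
  $0$, indicate why the same argument is not available for $\CG$.

  One might guess that a bound on $h$, together with sub-Gaussian concentration,
  places $\mu$ near a law with a bounded logarithmic Sobolev constant. This is
  false. Cattiaux and Guillin \cite{CG} constructed a law $\mu$ on $\dR$ which
  satisfies Talagrand's quadratic transportation inequality and has
  $\CG(\mu)=\infty$. The laws $\mu^{\otimes d}$ satisfy the Poincar\'e
  inequality and sub-Gaussian concentration uniformly in $d$. Suppose that
  $W_2(\mu^{\otimes d},\eta_d)\leq C$ and $\CG(\eta_d)\leq C$ for all $d$. Then
  one of the $d$ marginals of $\eta_d$ is within $C/\sqrt d$ of $\mu$, and its
  logarithmic Sobolev constant is at most $C$. In the limit we would get
  $\CG(\mu)\leq C$.
\end{rem}

\section{Bounds for generic and finite mixtures}
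\label{se:mixtures}

In this section all laws on $\dR^d$ belong to $\cP_2(\dR^d)$. The advantage of
$h$ over $\CP$ is that the mean-difference term of a mixture is controlled for
free. For admissible $F$, the map $\overline F(\theta)=\bE_{\mu_\theta}F$
satisfies
\begin{equation}\label{eq:meandiff}
  |\overline F(\theta)-\overline F(\theta')|\leq W_1(\mu_\theta,\mu_{\theta'}),
\end{equation}
and for $\mu=\cM(\nu,(\mu_\theta)_{\theta\in\Theta})$ we have
\begin{equation}\label{eq:decomp}
  \Var_\mu(F)=\int_\Theta\!\Var_{\mu_\theta}(F)\,\nu(d\theta)
  +\Var_\nu(\overline F).
\end{equation}

\begin{thm}[Generic mixtures]\label{th:generic}
  Let $\mu=\cM(\nu,(\mu_\theta)_{\theta\in\Theta})$. Let $J$ be a measure on
  $\Theta\times\Theta$ such that, for every measurable $g$ with
  $\bE_\nu(g^2)<\infty$,
  \begin{equation}\label{eq:J}
    \Var_\nu(g)\leq\iint(g(\theta)-g(\theta'))^2\,J(d\theta,d\theta').
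  \end{equation}
  Then
  $$
  \Delta(\mu)^2\leq225\left(\int\Delta(\mu_\theta)^2\,\nu(d\theta)
    +\iint W_1(\mu_\theta,\mu_{\theta'})^2\,J(d\theta,d\theta')\right).
  $$
\end{thm}

Condition \eqref{eq:J} says that a jump process on $\Theta$ has a spectral gap.
It always holds for $J=\frac12\nu\otimes\nu$, and the last integral is then at
most half the squared $W_1$-diameter of the family, the quantity used in
\cite{CM} for concentration. Other choices of $J$ allow families of large
diameter. The components may be mutually singular.

\begin{proof}[Proof of Theorem \ref{th:generic}]
  Apply \eqref{eq:J} to each coordinate of $\overline F$ and use
  \eqref{eq:meandiff} and \eqref{eq:decomp}. This gives
  $$
  h(\mu)^2\leq\int h(\mu_\theta)^2\,\nu(d\theta)
  +\iint W_1(\mu_\theta,\mu_{\theta'})^2\,J(d\theta,d\theta').
  $$
  We conclude with Theorem \ref{th:duality}.
\end{proof}

\begin{cor}[Two-component mixtures]\label{co:two}
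  Let $\mu=p\mu_1+q\mu_0$ with $p\in[0,1]$ and $q=1-p$. Then
  $$
  \frac{B}{675}\leq\Delta(\mu)^2\leq225\,B
  \qquad\text{where}\qquad
  B=p\,\Delta(\mu_1)^2+q\,\Delta(\mu_0)^2+pq\,W_1(\mu_0,\mu_1)^2.
  $$
\end{cor}

\begin{proof}[Proof of Corollary \ref{co:two}]
  The upper bound is Theorem \ref{th:generic} with $J=\frac12\nu\otimes\nu$. By
  \eqref{eq:decomp} and Kantorovich--Rubinstein duality, each of $ph(\mu_1)^2$,
  $qh(\mu_0)^2$ and $pqW_1(\mu_0,\mu_1)^2$ is at most $h(\mu)^2$. Theorem
  \ref{th:duality} then gives $B\leq3\cdot225\,\Delta(\mu)^2$.
\end{proof}

For finite mixtures, real Lipschitz functions determine $\Delta$ up to a factor
which is logarithmic in the number of components.

\begin{thm}[Finite mixtures]\label{th:finite}
  Let $\mu=p_1\mu_1+\cdots+p_k\mu_k$ with $k\geq2$, and let
  $\overline\Delta=(\sum_ip_i\Delta(\mu_i)^2)^{1/2}$. Then
  $$
  \Delta(\mu)\leq48\sqrt{\log k}\;\big(s(\mu)+\overline\Delta\big).
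  $$
\end{thm}

\begin{proof}[Proof of Theorem \ref{th:finite}]
  Let $F$ be admissible, with values in $\dR^m$. Put $v_i=\bE_{\mu_i}F$ and
  $\rho=\sum_ip_i\delta_{v_i}$. The image of $\mu$ by $F$ is within
  $W_2$-distance $\overline\Delta$ of $\rho$, because
  $\Var_{\mu_i}(F)\leq\Delta(\mu_i)^2$. Since $F$ is $1$-Lipschitz,
  \eqref{eq:lip} gives $s(\rho)\leq s(\mu)+\overline\Delta$.

  We now use the classical Gaussian projection. Let $G$ be a standard Gaussian
  vector in $\dR^m$, and let $\ell$ be the Lipschitz constant of
  $\langle\cdot,G\rangle$ on $\{v_1,\ldots,v_k\}$. This restriction extends to
  an $\ell$-Lipschitz function on $\dR^m$, so that
  $\Var_\rho(\langle\cdot,G\rangle)\leq\ell^2s(\rho)^2$. Moreover $\ell^2$ is a
  maximum of at most $\binom k2$ squares of standard Gaussian variables. Hence
  $\bE(e^{\ell^2/4})\leq\sqrt2\binom k2\leq k^2$, and $\bE(\ell^2)\leq8\log k$
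  by Jensen's inequality. Averaging over $G$ and using \eqref{eq:decomp},
  $$
  \Var_\mu(F)\leq\overline\Delta^{\,2}+8\log k\,\big(s(\mu)+\overline\Delta\big)^2
  \leq10\log k\,\big(s(\mu)+\overline\Delta\big)^2.
  $$
  Theorem \ref{th:duality} and $15\sqrt{10}\leq48$ finish the proof.
\end{proof}

\section{A concentrated mixture far from the Poincar\'e inequality}
\label{se:example}

We now show that the factor $\sqrt{\log k}$ cannot be replaced by a constant,
even if the components are as regular as Gaussian laws and the mixture has
sub-Gaussian concentration.

\begin{thm}[Concentration without a nearby Poincar\'e inequality]
  \label{th:example}
  For every integer $w\geq2$, there is a uniform mixture $\mu$ of $k=2^{w^2}$
  laws on $\dR^d$, with $d\leq w^{11w}$, which has the following properties.
  \begin{enumerate}
  \item Each component $\mu_\theta$ is the image of a standard Gaussian law by a
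    $1$-Lipschitz map. In particular $\CP(\mu_\theta)\leq1$ and
    $\CG(\mu_\theta)\leq2$.
  \item For every $\lambda\in\dR$ we have
    $\alpha_\mu(\lambda)\leq\frac52\lambda^2$.
  \item For every $\eta\in\cP_2(\dR^d)$,
    $$
    W_2(\mu,\eta)+\sqrt{\CP(\eta)}\geq\frac{w^{1/4}}8.
    $$
  \item For every law $\eta$ on $\dR^d$ and every coupling $(X,Y)$ of $\mu$ and
    $\eta$,
    $$
    \dP\Big(|X-Y|\leq\frac{w^{1/4}}{32}\Big)
    \leq e^{-w^2/8}+\frac{2048\,(1+\CP(\eta))}{\sqrt w}.
    $$
  \end{enumerate}
\end{thm}

By the last property, in order to reach a bounded Poincar\'e constant one must
move almost all the mass over a distance which tends to infinity. The same is
then true for every property which implies a Poincar\'e inequality. This covers
the logarithmic Sobolev, Talagrand and Cheeger inequalities, and being a
Lipschitz image of a Gaussian law.

The mixing law lives on the cube $\{-1,1\}^m$ with $m=w^2$, and we arrange that
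changing any $w$ coordinates of $\theta$ has a bounded transportation cost.
Since $w=\sqrt m$, real functions of $\theta$ then concentrate, while the
vector $\theta/\sqrt w$ has bounded increments and variance $w$. The difficulty
is to keep this vector readable by a map with a small differential, on the whole
ambient space. To this end we hide $\theta$ behind random signs, as in a
one-time pad, with one sign for each allowed change. Related devices are the
quotients of the cube by linear codes in \cite{KN} and the homology covers in
\cite{AGS}. The idea that Wasserstein spaces contain very general metric spaces
comes from \cite{ANN}.

\subsection{The components}

Let $m=w^2$, let $\Theta=\{-1,1\}^m$, and let $\nu$ be the uniform law on
$\Theta$. Let $\cE$ be the family of nonempty subsets of $\{1,\ldots,m\}$ with
at most $w$ elements. Its cardinality $L$ satisfies $m\leq L\leq m^w$. Put
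$$
\delta=\frac1{2L},\qquad N=4L^2(1+wL),\qquad n=L+m,\qquad d=Nn.
$$
Then $d\leq16wL^4\leq16w^{8w+1}\leq w^{11w}$. Let
$\chi(x)=\max(-1,\min(1,x))$. For $\theta\in\Theta$, define
$T_\theta:\dR^{\cE}\to\dR^{\cE}\times\dR^m=\dR^n$ by
$$
T_\theta(g)=(\xi,z)
\qquad\text{where}\qquad
\xi_e=\chi(g_e/\delta)
\quad\text{and}\quad
z_i=\theta_i\prod_{e\ni i}\xi_e.
$$
Let $g^1,\ldots,g^N$ be independent standard Gaussian vectors in $\dR^{\cE}$.
The component $\mu_\theta$ is the law of
\begin{equation}\label{eq:component}
  \frac1{\sqrt N}\big(T_\theta(g^1),\ldots,T_\theta(g^N)\big)\in(\dR^n)^N=\dR^d,
\end{equation}
and $\mu=\cM(\nu,(\mu_\theta)_{\theta\in\Theta})$. Thus $\mu$ is a mixture of
tensor powers.

\begin{proof}[Proof of Theorem \ref{th:example}, property 1]
  On $[-1,1]^{\cE}$, the derivative $\partial z_i/\partial\xi_e$ vanishes if
  $i\notin e$ and is at most $1$ in absolute value otherwise. The map
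  $\xi\mapsto z$ is therefore $\sqrt{wL}$-Lipschitz on this cube, and $T_\theta$
  is Lipschitz with constant $\sqrt{1+wL}/\delta=\sqrt N$. So
  \eqref{eq:component} is a $1$-Lipschitz function of $(g^1,\ldots,g^N)$.
\end{proof}

\subsection{Concentration of the mixture}

\begin{proof}[Proof of Theorem \ref{th:example}, property 2]
  For $e\in\cE$, let $\theta^e$ be obtained from $\theta$ by changing the signs
  of the coordinates in $e$. In \eqref{eq:component}, replace $\theta$ by
  $\theta^e$ and $g^j_e$ by $-g^j_e$ for every $j$. The new vector has law
  $\mu_{\theta^e}$. In each of the $N$ blocks, $z$ is unchanged and only the
  coordinate $\xi_e$ changes, by at most $2$. Consequently
  \begin{equation}\label{eq:move}
    W_1(\mu_\theta,\mu_{\theta^e})\leq2.
  \end{equation}

  Let $f$ be $1$-Lipschitz on $\dR^d$ and let
  $\overline f(\theta)=\bE_{\mu_\theta}f$. Denote by $d_H$ the Hamming distance
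  on $\Theta$. By \eqref{eq:move},
  $$
  |\overline f(\theta)-\overline f(\theta')|
  \leq2\left\lceil\frac{d_H(\theta,\theta')}w\right\rceil
  \leq\frac2w\,d_H(\theta,\theta')+2.
  $$
  The function
  $b(\theta)=\min_{\theta'}\{\overline f(\theta')+\frac2wd_H(\theta,\theta')\}$
  is $\frac2w$-Lipschitz for $d_H$, and $0\leq\overline f-b\leq2$. The bounded
  differences inequality, with $m(2/w)^2=4$, and Hoeffding's lemma give
  $$
  \bE_\nu\big(e^{\lambda(b-\bE_\nu b)}\big)\leq e^{\lambda^2/2}
  \qquad\text{and}\qquad
  \bE_\nu\big(e^{\lambda(\overline f-b-\bE_\nu(\overline f-b))}\big)
  \leq e^{\lambda^2/2}
  $$
  for all $\lambda\in\dR$. By the Cauchy--Schwarz inequality,
  $\bE_\nu(e^{\lambda(\overline f-\bE_\nu\overline f)})\leq e^{2\lambda^2}$.
  Property 1 and Gaussian concentration give
  $\bE_{\mu_\theta}(e^{\lambda(f-\overline f(\theta))})\leq e^{\lambda^2/2}$ for
  every $\theta$. Conditioning on $\theta$, we obtain
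  $\bE_\mu(e^{\lambda(f-\bE_\mu f)})\leq e^{5\lambda^2/2}$.
\end{proof}

\subsection{Recovering the mixing parameter with an admissible map}

\begin{lem}[Decoding]\label{le:decode}
  There are a bounded admissible map $F:\dR^d\to\dR^m$ and numbers
  $a_1,\ldots,a_m\geq\frac18w^{-3/4}$ such that, for every $\theta\in\Theta$,
  $$
  \bE_{\mu_\theta}F=(a_1\theta_1,\ldots,a_m\theta_m).
  $$
\end{lem}

\begin{proof}[Proof of Lemma \ref{le:decode}]
  For $y=(\xi,z)\in\dR^n$, let $D(y)$ be the Euclidean distance from $y$ to
  $\{-1,1\}^n$. Define $\Psi:\dR^n\to\dR^m$ by
  $$
  \Psi_i(y)=\chi(2z_i)\prod_{e\ni i}\chi(2\xi_e).
  $$
  This map is Lipschitz and $|\Psi|\leq\sqrt m=w$. The partial derivative of
  $\Psi$ with respect to a coordinate of $y$ vanishes unless that coordinate
  lies in $[-\frac12,\frac12]$. There are at most $4D(y)^2$ such coordinates.
  Each coordinate of $y$ appears in at most $w$ of the functions $\Psi_i$, so
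  each partial derivative has squared norm at most $4w$. Hence, almost
  everywhere,
  $$
  \HS{\nabla\Psi}\leq4\sqrt w\,D.
  $$
  Let $R=\frac12w^{1/4}$ and $\Phi=(1-D/R)_+\Psi$. This map is Lipschitz, it
  vanishes where $D\geq R$, and almost everywhere
  $$
  \HS{\nabla\Phi}\leq4\sqrt w\,R+\frac wR=4w^{3/4}.
  $$
  For $x=(x^1,\ldots,x^N)\in(\dR^n)^N$, put
  $$
  F(x)=\frac1{4w^{3/4}N}\sum_{j=1}^N\Phi\big(\sqrt N\,x^j\big).
  $$
  The $N$ terms depend on disjoint sets of variables. Therefore
  $$
  \HS{\nabla F(x)}^2=\frac1{16w^{3/2}N}\sum_{j=1}^N
  \HS{(\nabla\Phi)(\sqrt N\,x^j)}^2\leq1,
  $$
  and $F$ is admissible.

  It remains to compute the mean. Let $(\xi,z)=T_\theta(g)$. The function $\chi$
  is odd, and $D$ is invariant under changes of signs of the coordinates. Thus
  $\Phi_i(T_\theta(g))=\theta_i\,c_i(g)$, where
  $$
  c_i(g)=\Big(1-\frac{D(\xi,z)}R\Big)_+\,
  \chi\Big(2\prod_{e\ni i}\xi_e\Big)\prod_{e\ni i}\chi(2\xi_e)
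  $$
  does not depend on $\theta$. The last two factors have the same sign, so
  $c_i\geq0$. Moreover $c_i(g)=1$ when $|g_e|\geq\delta$ for all $e\in\cE$. For
  a standard Gaussian vector $g$, this event has probability at least
  $1-L\delta=\frac12$. The lemma follows with $a_i=\bE(c_i(g))/(4w^{3/4})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:example}, properties 3 and 4]
  Let $F$ be as in Lemma \ref{le:decode} and
  $\overline F(\theta)=\bE_{\mu_\theta}F$. By \eqref{eq:decomp},
  $$
  h(\mu)^2\geq\Var_\nu(\overline F)=\sum_{i=1}^ma_i^2
  \geq\frac{w^2}{64w^{3/2}}=\frac{\sqrt w}{64}.
  $$
  Property 3 follows from the inequality $h\leq\Delta$.

  For property 4, enlarge the probability space so that it carries
  $\theta\sim\nu$, with $X$ of conditional law $\mu_\theta$ given $\theta$. Let
  $v=\bE(F(Y))$. The events $\{\theta_iv_i\leq0\}$ are independent and have
  probability at least $\frac12$. On the $i$-th of them,
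  $|a_i\theta_i-v_i|\geq a_i$. By Hoeffding's inequality, at least $m/4$ of
  these events occur outside a set of probability at most $e^{-m/8}$. In that
  case
  $$
  |\overline F(\theta)-v|\geq\frac w2\cdot\frac1{8w^{3/4}}=\frac{w^{1/4}}{16}.
  $$
  If in addition $|X-Y|\leq w^{1/4}/32$, then, since $F$ is $1$-Lipschitz,
  $$
  |F(X)-\overline F(\theta)|+|F(Y)-v|\geq\frac{w^{1/4}}{32}.
  $$
  By property 1 and the argument for \eqref{eq:h-PI}, the left hand side has
  second moment at most $2(1+\CP(\eta))$. Markov's inequality concludes the
  proof.
\end{proof}

\begin{rem}[Supports play no role]
  Convolving $\mu$ with $\cN(0,d^{-1}I_d)$ produces a smooth positive density.
  The new components are $\sqrt2$-Lipschitz images of Gaussian laws, the bound
  on $\alpha_\mu$ increases by at most $\lambda^2/2$, and $\Delta$ changes by at
  most $1$. So the phenomenon persists for smooth laws with full support.
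\end{rem}

\section{Bounds via real Lipschitz functions and tensor powers}
\label{se:scalar}

Bounding each coordinate separately gives $\Delta(\mu)\leq\sqrt d\,s(\mu)$. The
next theorem halves the exponent. It also shows that the loss disappears when
sufficiently many independent copies of $\mu$ are jointly concentrated. Write
$s_N=s(\mu^{\otimes N})$, which is nondecreasing in $N$.

\begin{thm}[Dimension and tensor powers]\label{th:scalar}
  For every $\mu\in\cP_2(\dR^d)$ and every integer $N\geq1$,
  $$
  h(\mu)\leq\Big(7+6\,(d/N)^{1/4}\Big)\,s_N.
  $$
  In particular $\Delta(\mu)\leq195\,d^{1/4}s(\mu)$ and
  $\Delta(\mu)\leq195\,s(\mu^{\otimes d})$.
\end{thm}

\begin{cor}[Size of the gap in dimension $d$]\label{co:gap}
  There is a universal constant $c>0$ such that, for every $d\geq3$,
  $$
  c\Big(\frac{\log d}{\log\log d}\Big)^{1/4}
  \leq\sup_\mu\frac{\Delta(\mu)}{s(\mu)}\leq195\,d^{1/4},
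  $$
  where $\mu$ runs over the laws of $\cP_2(\dR^d)$ which are not Dirac masses.
\end{cor}

\begin{cor}[Concentration of a single tensor power]\label{co:power}
  For every $\mu\in\cP_2(\dR^d)$ and every $N\geq d$, there is a law $\eta$ on
  $\dR^d$ such that
  $$
  \sqrt{\CP(\eta)}\leq104\,s_N
  \qquad\text{and}\qquad
  W_2(\mu,\eta)\leq150\,(d/N)^{1/4}s_N.
  $$
\end{cor}

If $\sup_Ns_N<\infty$, we may let $N\to\infty$ and find that $\mu$ itself
satisfies a Poincar\'e inequality. Up to the constant, and with concentration
measured by variances, this is the theorem of \cite{GRS15} on $\dR^d$.

\begin{proof}[Proof of Theorem \ref{th:scalar}]
  If $s_N=0$ then $\mu$ is a Dirac mass. Otherwise we may assume by dilation
  that $s_N=1$. Let $F:\dR^d\to\dR^m$ be admissible, let $t>0$, and write
  $\gamma_x=\cN(x,tI_d)$, so that $F_t(x)=\bE_{\gamma_x}F$.

  \emph{Step 1: increments of a random projection.} Let $G$ be a standard
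  Gaussian vector in $\dR^m$, and put
  $$
  g=\langle F_t,G\rangle,\qquad
  \psi=|\nabla\langle F,G\rangle|^2,\qquad
  A(x)=\log\bE_{\gamma_x}\big(e^{\psi/4}\big)\geq0.
  $$
  At almost every point, $\psi$ is a positive semidefinite quadratic form in $G$
  with trace at most $1$. By convexity, $\bE_G(e^{\psi/4})\leq\sqrt2$. Jensen's
  inequality then gives
  \begin{equation}\label{eq:A}
    \bE_G(A(x))\leq\log\sqrt2\qquad\text{for all }x\in\dR^d.
  \end{equation}
  The relative entropy of $\gamma_z$ with respect to $\gamma_x$ is
  $|z-x|^2/(2t)$. By the variational formula for the entropy,
  $$
  |\nabla g(z)|^2\leq\bE_{\gamma_z}(\psi)\leq4A(x)+\frac{2|z-x|^2}t.
  $$
  Integrating along the segment from $x$ to $y$, we get
  \begin{equation}\label{eq:incr}
    |g(y)-g(x)|\leq2\sqrt{A(x)}\,|y-x|+\frac{|y-x|^2}{\sqrt{2t}}.
  \end{equation}

  \emph{Step 2: passing to the tensor power.} For
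  $\mathbf x=(x^1,\ldots,x^N)\in(\dR^d)^N$, let
  $$
  \widetilde F(\mathbf x)=\frac1{\sqrt N}\sum_{j=1}^NF_t(x^j),\qquad
  \widetilde g=\langle\widetilde F,G\rangle,\qquad
  \widetilde A(\mathbf x)=\frac1N\sum_{j=1}^NA(x^j).
  $$
  Summing \eqref{eq:incr} and using the Cauchy--Schwarz inequality,
  $$
  |\widetilde g(\mathbf y)-\widetilde g(\mathbf x)|
  \leq2\sqrt{\widetilde A(\mathbf x)}\,|\mathbf y-\mathbf x|
  +\frac{|\mathbf y-\mathbf x|^2}{\sqrt{2tN}}.
  $$
  In what follows $\bE$ denotes the integral with respect to $\mu^{\otimes N}$.
  Fix $G$, and let $M$ be a median of $\widetilde g$. Let $D(\mathbf x)$ be the
  larger of the distances from $\mathbf x$ to the closed sets
  $\{\widetilde g\leq M\}$ and $\{\widetilde g\geq M\}$. By \eqref{eq:dist},
  $\bE(D^2)\leq4$. The previous inequality gives
  $|\widetilde g-M|\leq2\widetilde A^{1/2}D+D^2/\sqrt{2tN}$. Hence
  $$
  \bE|\widetilde g-\bE\widetilde g|\leq2\,\bE|\widetilde g-M|
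  \leq8\sqrt{\bE\widetilde A}+\frac8{\sqrt{2tN}}.
  $$
  We average over $G$, using $\bE_G|\langle v,G\rangle|=\sqrt{2/\pi}\,|v|$ and
  \eqref{eq:A}. This yields
  $$
  \bE|\widetilde F-\bE\widetilde F|
  \leq\sqrt{\frac\pi2}\left(8\sqrt{\log\sqrt2}+\frac8{\sqrt{2tN}}\right)
  \leq6+\frac8{\sqrt{tN}}.
  $$

  \emph{Step 3: conclusion.} The map $\widetilde F$ is $1$-Lipschitz. So the
  real function $|\widetilde F-\bE\widetilde F|$ has variance at most $1$, and
  its $L^2$ norm is at most $7+8/\sqrt{tN}$. By independence,
  $\bE(|\widetilde F-\bE\widetilde F|^2)=\Var_\mu(F_t)$. With
  \eqref{eq:mollify} we arrive at
  $$
  \sqrt{\Var_\mu(F)}\leq\sqrt{td}+7+\frac8{\sqrt{tN}}.
  $$
  The choice $t=8/\sqrt{dN}$ gives the first assertion, as $2\sqrt8\leq6$. The
  other two follow from Theorem \ref{th:duality}, with $N=1$ and $N=d$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{co:gap}]
  The upper bound is in Theorem \ref{th:scalar}. The supremum is always at least
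  $1$, so we may assume that $d$ is large. Let $w$ be the largest integer with
  $w^{11w}\leq d$; it is at least a constant times $\log d/\log\log d$. Embed
  the law of Theorem \ref{th:example} in $\dR^d$ by adding zero coordinates. It
  satisfies $s(\mu)\leq\sqrt5$. Composing the map of Lemma \ref{le:decode} with
  the coordinate projection shows that $\Delta(\mu)\geq h(\mu)\geq w^{1/4}/8$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{co:power}]
  We may assume that $\mu$ is not a Dirac mass. Let
  $j=\lfloor\sqrt{N/d}\rfloor$, so that $j^2d\leq N$ and
  $j\geq\frac12\sqrt{N/d}$. Apply Theorem \ref{th:scalar} to the law
  $\mu^{\otimes j}$ on $\dR^{jd}$ and to its tensor power of order $jd$. This
  gives $h(\mu^{\otimes j})\leq13\,s_N$. By Theorem \ref{th:duality}, there is a
  law $\eta'$ on $(\dR^d)^j$ for which both $W_2(\mu^{\otimes j},\eta')$ and
  $\sqrt{\CP(\eta')}$ are at most $104\,s_N$. Its marginals
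  $\eta_1,\ldots,\eta_j$ on $\dR^d$ satisfy $\CP(\eta_i)\leq\CP(\eta')$ and
  $$
  \sum_{i=1}^jW_2(\mu,\eta_i)^2\leq W_2(\mu^{\otimes j},\eta')^2.
  $$
  One of them is therefore within
  $104\,s_N/\sqrt j\leq150\,(d/N)^{1/4}s_N$ of $\mu$.
\end{proof}

\addcontentsline{toc}{section}{\refname}
\end{document}
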